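# Relative perfect complexes and motivic bivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to Y$ be a separated morphism of finite type between finite dimensional Noetherian schemes. We prove that the K-theory of $f$-perfect complexes, once it is made to satisfy descent for blow-ups of $Y$, is the theory represented by $f^!\mathrm{KGL}$ in motivic homotopy theory. The identification is integral, holds in every degree and characteristic, and respects product, pushforward and pullback. We deduce a bivariant Riemann–Roch theorem for higher K-theory over a singular base, without projective hypotheses.

**Contents.** Introduction. 1. Preliminaries and notation. 2. Excision on the base. 3. Relative perfect complexes up to modification. 4. The comparison theorem. 5. An isomorphism of bivariant theories. 6. Riemann–Roch and other consequences.

## Introduction

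There are two bivariant K-theories of a morphism of schemes $f\colon X\to Y$. One is made of complexes and the other is defined by the six operations. The purpose of this paper is to determine the relation between them.

The first theory, $K(X/Y)$, is the K-theory of the relative perfect complexes introduced by Illusie in [SGA6]. Fulton and MacPherson [FM] made its Grothendieck group the source of their Riemann–Roch transformation for quasi-projective complex varieties, and raised the question of a version for higher K-theory. Alonso, Jeremías and Sancho [AJS] constructed the bivariant Grothendieck group for all quasi-compact and quasi-separated schemes, but did not compare it with any other theory. Riemann–Roch transformations have been obtained for complex spaces [Le], for quasi-projective derived schemes [LS], and with values in operational theories [AGP]. The theory $K(X/Y)$ is hard to compute. It has no localization sequence, and it depends on nilpotents in both $X$ and $Y$.

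The second theory, $\mathrm{KGL}(X/Y)$, is the cohomology of $X$ with coefficients in $f^!\mathrm{KGL}_Y$, where $\mathrm{KGL}$ is the motivic spectrum of K-theory. It was developed by Déglise [De]. It has localization, descent and a Chern character, but its definition does not say what its classes are.

The relation between the two is known at the two extremes.

- If $X=Y$, then $\mathrm{KGL}(X/Y)$ is homotopy K-theory, which is the cdh sheafification of K-theory. This is due to Haesemeyer [Ha] in characteristic zero and to Kerz, Strunk and Tamme [KST] in general.
- If $Y$ is regular, both theories are the G-theory of $X$, by a theorem of Jin [Ji]. See [Ta] for a recent refinement over $\mathbb Z$.

We treat an arbitrary morphism. Consider the presheaf $Y'\mapsto K(X\times^{\mathbf L}_YY'/Y')$ on proper $Y$-schemes. Force it to take abstract blow-up squares to Cartesian squares, and call $G(X/Y)$ the resulting value at $Y$.

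**Main Theorem.** *For separated morphisms of finite type $X\to Y$ between finite dimensional Noetherian schemes there are equivalences of spectra*
$$\Psi\colon G(X/Y)\xrightarrow{\ \sim\ }\mathrm{KGL}(X/Y).$$
*On homotopy groups they commute with products, proper pushforwards and arbitrary pullbacks. Moreover, $G(X/Y)$ is the value at $Y$ of the cdh sheafification of $Y'\mapsto K(X\times^{\mathbf L}_YY'/Y')$.*

Thus the failure of descent for blow-ups of the base accounts for the entire difference between the two theories. Homotopy invariance, localization and Nisnevich descent are consequences of the construction and are not imposed. We do not use resolution of singularities or invert any prime. On the other hand, we work with Noetherian schemes, which [AJS] does not require.

The paper is organized as follows. Section 1 fixes notation and states the results that we quote. Section 2 defines $G(X/Y)$ and reduces its study to colimits over the modifications of an integral base.

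In Section 3 we show that relative perfect complexes acquire a bounded t-structure in such a colimit, and we deduce localization and homotopy invariance. The use of Raynaud–Gruson flattening for this purpose comes from Kerz and Strunk [KS] and from [KST, §6], where smooth morphisms are treated.

Section 4 constructs $\Psi$ and proves that it is an equivalence (Theorem 4.4). Its plan follows Jin's treatment of G-theory. Section 5 proves the compatibility with the bivariant operations (Theorem 5.1). The product needs a new argument, because its two factors are sheafified over different bases.

Section 6 contains the statement on cdh sheafification (Theorem 6.1) and the applications. Over an integral base, every motivic class of degree zero becomes a difference of two relatively perfect sheaves after a modification (Corollary 6.2). Morphisms between K-motives of proper schemes are described by relatively perfect kernels (Corollary 6.3). Finally, there is a Riemann–Roch transformation from higher bivariant K-theory to bivariant motivic cohomology, and it is a rational isomorphism on $G(X/Y)$ (Theorem 6.4).

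## 1. Preliminaries and notation

**1.1.** All schemes are Noetherian of finite Krull dimension. A *$Y$-scheme* is separated and of finite type over $Y$. We write $\mathrm{Sch}_Y$ for the category of $Y$-schemes, and $\mathrm{Pr}_Y$ and $\mathrm{Sm}_Y$ for the full subcategories of proper and of smooth ones.

A *derived $Y$-scheme* is a derived scheme $V$ over $Y$ whose truncation $V^{\rm cl}$ is a $Y$-scheme and whose sheaves $H^i(\mathcal O_V)$ are coherent. Base schemes are never derived. For a morphism of schemes $Y'\to Y$ we write $V_{Y'}$ for the **derived** fiber product. The notation $X\times_YY'$ is reserved for the ordinary one.

Let $\mathsf D(V)$ be the stable $\infty$-category of quasi-coherent complexes. Inverse images, direct images and tensor products are derived unless stated otherwise. They satisfy base change and the projection formula for derived Cartesian squares [Kh, §1]. These isomorphisms are homotopy coherent, in the sense that $\mathsf D$ is a lax symmetric monoidal functor on correspondences [Sc, Lecture VIII]. The functorialities of K-theory used below are obtained by restricting this structure to full subcategories.

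**1.2. Relative perfect complexes.** Let $\mathrm{Perf}(V/Y)\subset\mathsf D(V)$ consist of the pseudo-coherent complexes of finite Tor-amplitude over $Y$. For ordinary schemes this is the category of [AJS, 3.1]. Indeed, if $E\otimes f^*M$ is bounded for every quasi-coherent sheaf $M$, then it is uniformly bounded, as one sees by taking direct sums.

These categories are preserved by:

- tensor product with perfect complexes on $V$;
- base change along any $Y'\to Y$, which also preserves bounds on the Tor-amplitude;
- inverse image along maps $V'\to V$ of finite Tor-amplitude;
- proper direct image.

The last property follows from the finiteness theorem and the projection formula, as in [AJS, Proposition 3.5]. If $V$ is smooth over $Y$, then $\mathrm{Perf}(V/Y)=\mathrm{Perf}(V)$ [AJS, Proposition 3.12].

**1.3. K-theory.** The letter $K$ denotes *connective* K-theory. It commutes with filtered colimits, satisfies additivity and is lax symmetric monoidal [BGT]. We put
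$$K(V/Y):=K(\mathrm{Perf}(V/Y)).$$
The groups $K_n(X/Y)$ carry a proper pushforward, a pullback along Tor-independent squares, and a product
$$K_m(X/Y)\otimes K_n(Y/Z)\to K_{m+n}(X/Z)$$
induced by $(E,F)\mapsto E\otimes f^*F$. In degree zero this is the bivariant theory of [AJS, §6].

We use Quillen's localization and dévissage theorems for abelian categories [Qu, §5]. We also use Barwick's theorem [Ba]: a small stable $\infty$-category with a bounded t-structure has the same K-theory as its heart.

**1.4. Motivic K-theory.** Let $\mathsf{DK}(X)$ be the $\infty$-category of $\mathrm{KGL}_X$-modules in the stable motivic homotopy category of $X$. We use the following description, from [Ci, §2] and [Ho, Proposition 3.2 and §§4–5].

Regard $K$ as a presheaf of ring spectra on $\mathrm{Sm}_X$. Then $\mathsf{DK}(X)$ is the full subcategory of presheaves of $K$-modules $M$ that satisfy Nisnevich descent and $\mathbb A^1$-invariance, and for which
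$$(\rho^*,\ [\mathcal O(-1)]\cdot\rho^*)\colon M(W)\oplus M(W)\to M(\mathbb P^1_W)\tag{1.4.1}$$
is an equivalence for all $W$. Here $\rho\colon\mathbb P^1_W\to W$ is the projection. The unit $\mathrm{KGL}_X$ corresponds to homotopy K-theory $KH$, which satisfies cdh descent [Ci].

In this description $(f_*M)(T)=M(X\times_YT)$, and $u^*$ is restriction when $u$ is smooth. The categories $\mathsf{DK}$ have the six operations, and $f^*\mathrm{KGL}_Y=\mathrm{KGL}_X$; see [Ay] and [CD, §§2.4, 7.2, 13.3]. We use the following properties.

(a) For $p$ proper, $p^!$ is right adjoint to $p_*$, and $p_*$ commutes with base change. For $j$ étale, $j^!=j^*$.

(b) Exceptional inverse image commutes with smooth base change.

(c) If $i$ is a closed immersion with open complement $j$, then $i^!i_*=\mathrm{id}$ and $i^!j_*=0$.

(d) If $u$ is smooth and $s$ is a section of $u$, then $s^!u^*$ is an equivalence.

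For a $Y$-scheme $f\colon X\to Y$, let $\mathrm{KGL}(X/Y)$ be the mapping spectrum from $\mathrm{KGL}_X$ to $f^!\mathrm{KGL}_Y$. Its homotopy groups form a bivariant theory in which all Cartesian squares are independent [De]. The product is $\alpha\cdot\beta=f^!(\beta)\circ\alpha$. Pushforward is given by the counit $p_*p^!\to\mathrm{id}$, and pullback by the exchange map $g'^*f^!\to f'^!g^*$.

## 2. Excision on the base

**2.1.** Let $\mathcal C$ be $\mathrm{Pr}_Y$ or $\mathrm{Sch}_Y$. An *abstract blow-up square* in $\mathcal C$ consists of a closed subscheme $C\subset T$, a proper map $T'\to T$ that is an isomorphism over $T\smallsetminus C$, and $D=C\times_TT'$.

A presheaf of spectra on $\mathcal C$ is *excisive* if it vanishes on $\varnothing$ and takes these squares to Cartesian squares. Let $L$ be the left adjoint to the inclusion of the excisive presheaves. It is an exact functor.

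A *modification* of an integral scheme $Y'$ is a proper birational map $Y''\to Y'$ with $Y''$ integral. The modifications of $Y'$ form a cofiltered ordered set. For a presheaf $F$ and an integral $Y'\in\mathcal C$ we put
$$F\langle Y'\rangle:=\operatorname*{colim}_{Y''\to Y'}F(Y''),$$
where $Y''$ runs over the modifications of $Y'$.

**Lemma 2.2.** *The maps $F\langle Y'\rangle\to (LF)\langle Y'\rangle$ are equivalences. A map of presheaves $F\to F'$ becomes an equivalence after applying $L$ if, and only if, $F\langle Y'\rangle\to F'\langle Y'\rangle$ is an equivalence for every integral $Y'\in\mathcal C$.*

*Proof.* Let $k$ be the function field of $Y'$. The functor $F\mapsto F\langle Y'\rangle$ preserves colimits. It takes the presheaf represented by $T$ to $\Sigma^\infty_+S(T)$, where $S(T)\subset T(k)$ is the set of points that extend to a modification of $Y'$.

Consider an abstract blow-up square. Then $S(C)=S(T)\cap C(k)$, and similarly for $D\subset T'$. Taking closures of graphs shows that $S(T')$ is the preimage of $S(T)$. Hence
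$$S(T')\smallsetminus S(D)\to S(T)\smallsetminus S(C)$$
is bijective, and the square of sets is a homotopy pushout. Also $S(\varnothing)=\varnothing$. So our functor inverts the maps that generate the localization $L$. This proves the first assertion.

For the second, it remains to show that an excisive $F$ with all $F\langle Y'\rangle=0$ is zero. We prove $F(T)=0$ by induction on $\dim T$.

Excision gives $F(T)\simeq F(T_{\rm red})$. Excision for closed covers and the induction hypothesis then reduce us to integral $T$. A modification $T'\to T$ satisfies $\dim T'\le\dim T$, so it belongs to an abstract blow-up square with $\dim C,\dim D<\dim T$. By induction $F(T)\simeq F(T')$. Therefore $F(T)\simeq F\langle T\rangle=0$. ∎

**2.3.** For a derived $Y$-scheme $V$, let $F_V$ be the presheaf $Y'\mapsto K(V_{Y'}/Y')$ on $\mathrm{Pr}_Y$. We define
$$G(V/Y):=(LF_V)(Y).$$
There is a canonical map $K(V/Y)\to G(V/Y)$. By Lemma 2.2, $(LF_V)(Y')\simeq G(V_{Y'}/Y')$ for $Y'\in\mathrm{Pr}_Y$.

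The spectrum $G(V/Y)$ is a $K(V)$-module. It is covariant in $V$ for proper maps and contravariant for maps of finite Tor-amplitude. For any morphism of schemes $Y_1\to Y$, the functor $-\times_YY_1$ preserves abstract blow-up squares. This gives a base change map $G(V/Y)\to G(V_{Y_1}/Y_1)$, which commutes with the preceding operations.

## 3. Relative perfect complexes up to modification

**3.1.** Let $Y$ be integral and let $V$ be a derived $Y$-scheme. With $Y'$ running over the modifications of $Y$, put
$$\mathsf P(V):=\operatorname*{colim}_{Y'}\mathrm{Perf}(V_{Y'}/Y'),\qquad \mathsf A(V):=\operatorname*{colim}_{Y'}\mathrm{Coh}(V_{Y'}^{\rm cl}).$$
The transition functors in the second colimit are the *non-derived* inverse images. Note that $F_V\langle Y\rangle=K(\mathsf P(V))$.

We call a coherent sheaf on $V_{Y'}^{\rm cl}$ *good* if it has Tor-dimension at most $1$ over $Y'$. A bounded complex on $V_{Y'}$ is *good* if its cohomology sheaves are coherent and good. Good complexes are relatively perfect.

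**Lemma 3.2.** *Let $Y'$ be a modification of $Y$.*

1. *If $M$ is a good sheaf on $V_{Y'}^{\rm cl}$ and $\pi\colon Y''\to Y'$ is a modification, then the derived inverse image $\pi^*M$ on $V_{Y''}$ is a good sheaf.*
2. *If $E$ is pseudo-coherent on $V_{Y'}$ and $a\in\mathbb Z$, there is a modification $\pi\colon Y''\to Y'$ such that $H^i(\pi^*E)$ is good for all $i\ge a$.*

*Proof.* 1. Locally $\pi$ is given by an inclusion of domains $A'\subset A''$ with the same fraction field, and $M$ has a resolution $0\to N_1\to N_0$ by flat $A'$-modules. The kernel of $N_1\otimes A''\to N_0\otimes A''$ is torsion-free and vanishes generically. Hence it is zero.

2. Cover $V_{Y'}$ by finitely many affine open subsets, each mapping to an affine open subset $\operatorname{Spec}A'\subset Y'$. Embed each of them as a closed derived subscheme of some $\mathbb A^n_{A'}$. The direct image of $E$ is represented there by a bounded above complex $N^\bullet$ of finite free modules. Let $B^i\subset N^i$ be its boundaries.

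By generic flatness and the flattening theorem [RG, Théorème 5.2.2], a blow-up of $\operatorname{Spec}A'$ makes the strict transforms of the finitely many nonzero $B^i$ with $i\ge a$ flat over the base. This flatness persists under further modifications. Extend these blow-ups to $Y'$ and dominate them by a single modification $Y''$.

The strict transform of $B^i$ is its ordinary inverse image modulo torsion. As $\pi^*N^i$ is torsion-free, this is the sheaf of boundaries $B^i(\pi^*N^\bullet)$. So the boundaries of $\pi^*N^\bullet$ in degrees $\ge a$ are flat over $Y''$. The cycles in these degrees are then flat too, being kernels of surjections of flat modules. The cohomology in these degrees therefore has Tor-dimension at most $1$. Finally, $\pi^*N^\bullet$ represents the direct image of $\pi^*E$ by base change. ∎

**Proposition 3.3.** *The category $\mathsf P(V)$ has a bounded t-structure with heart $\mathsf A(V)$. Direct image along a closed immersion and restriction to an open subset are t-exact.*

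*Proof.* The Tor-amplitude of a relative perfect complex stays in a fixed interval under base change. By Lemma 3.2(2), every object of $\mathsf P(V)$ is therefore represented by a good complex. The truncations of a good complex are good. By Lemma 3.2(1), they commute with all further base changes by modifications.

Let $\mathsf P^{\le0}$ and $\mathsf P^{\ge0}$ consist of the objects represented by good complexes in degrees $\le0$ and $\ge0$ respectively. Morphisms from $\mathsf P^{\le0}$ to $\mathsf P^{\ge1}$ vanish at all sufficiently high levels of the colimit. Truncation supplies the required triangles. This gives a bounded t-structure whose heart is the colimit of the categories of good sheaves.

By Lemma 3.2(2) with $a=0$, every coherent sheaf becomes good after non-derived inverse image along some modification. So the heart is $\mathsf A(V)$. The two functors in the statement preserve good complexes and commute with truncation and base change. ∎

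**Proposition 3.4.** *Let $i\colon Z\to V$ be a closed immersion of derived $Y$-schemes, with open complement $U$. There is a cofiber sequence of spectra*
$$K(\mathsf P(Z))\to K(\mathsf P(V))\to K(\mathsf P(U)).$$

*Proof.* By Barwick's theorem we may replace $\mathsf P$ by $\mathsf A$. Let $\mathsf A_Z$ be the kernel of the exact functor $\mathsf A(V)\to\mathsf A(U)$.

The induced functor $\mathsf A(V)/\mathsf A_Z\to\mathsf A(U)$ is faithful by exactness. It is essentially surjective because coherent sheaves extend from open subsets. To see that it is full, represent a map $M|_U\to N|_U$ at some level and extend its graph to a coherent subsheaf $M'\subset M\oplus N$. The projection $M'\to M$ is invertible on $U$, hence in the quotient category.

Quillen's localization theorem now gives a fiber sequence of K-theory spaces. It is a cofiber sequence of connective spectra, because $K_0(\mathsf A(V))\to K_0(\mathsf A(U))$ is surjective.

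It remains to check the hypotheses of dévissage for $\mathsf A(Z)\subset\mathsf A_Z$. Let $I$ be the ideal of $Z^{\rm cl}$ in $V^{\rm cl}$. The full subcategory $\mathsf A(Z)$ consists of the objects represented by sheaves killed by $I$.

Any morphism in $\mathsf A(V)$ is represented by a map of good sheaves with good cone. Its kernel and cokernel can be read at that level. In particular, monomorphisms are represented by injections and epimorphisms by surjections. Thus $\mathsf A(Z)$ is closed under subobjects and quotients.

An object of $\mathsf A_Z$ is represented by a sheaf $M$ killed by some $I^r$. The sequences
$$I^kM/I^{k+1}M\to M/I^{k+1}M\to M/I^kM\to0$$
remain exact in $\mathsf A(V)$, since the transition functors are right exact. So the kernel in $\mathsf A(V)$ of $M/I^{k+1}M\to M/I^kM$ is a quotient of an object of $\mathsf A(Z)$, and lies in $\mathsf A(Z)$. This gives a finite filtration of $M$ with quotients in $\mathsf A(Z)$. ∎

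**Proposition 3.5.** *For any scheme $Y$, the functor $K(-/Y)$ satisfies the projective line formula (1.4.1) on derived $Y$-schemes. If $Y$ is integral, then $K(\mathsf P(V))\to K(\mathsf P(\mathbb A^1_V))$ is an equivalence.*

*Proof.* The usual semiorthogonal decomposition of $\mathsf D(\mathbb P^1_V)$ is given by the functorial triangles
$$\rho^*\rho_*E\to E\to\rho^*\rho_*(E(-1))\otimes\mathcal O(-1)[1].$$
All the functors that occur preserve relative perfection. The first assertion follows by additivity.

Let $s$ be the section at infinity. The triangles $(\rho^*E)(-1)\to\rho^*E\to s_*E$ identify $s_*$ with
$$(1,-1)\colon K(\mathsf P(V))\to K(\mathsf P(V))^{\oplus2}.$$
The first summand maps isomorphically to the cofiber. By Proposition 3.4, this cofiber is $K(\mathsf P(\mathbb A^1_V))$. ∎

From now on the base is again arbitrary.

**Theorem 3.6.** *Let $Y$ be a scheme. The functor $G(-/Y)$ on derived $Y$-schemes has the following properties.*

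1. *For a closed immersion $Z\to V$ with complement $U$, the sequence $G(Z/Y)\to G(V/Y)\to G(U/Y)$ is a cofiber sequence. In particular, $G(V^{\rm cl}/Y)\simeq G(V/Y)$.*
2. *It satisfies $\mathbb A^1$-invariance, the projective line formula and Nisnevich descent.*
3. *As a covariant functor, it takes abstract blow-up squares of $Y$-schemes to cocartesian squares.*

*Proof.* By Lemma 2.2, assertion 1 and the first two parts of assertion 2 can be checked after applying $\langle Y'\rangle$, for $Y'$ integral and proper over $Y$. There they are Propositions 3.4 and 3.5 for $V_{Y'}$ over $Y'$.

A Nisnevich square induces, by inverse image, a map of two localization sequences that is an equivalence on the closed terms. An abstract blow-up square induces, by direct image, a map of two localization sequences that is an equivalence on the open terms. The remaining assertions follow. ∎

**Proposition 3.7.** *For $T\in\mathrm{Sm}_Y$, the map $K(T)\to KH(T)$ extends to an equivalence $G(T/Y)\simeq KH(T)$ of presheaves of $K$-modules.*

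*Proof.* We have $F_T(Y')=K(T_{Y'})$, and $Y'\mapsto KH(T_{Y'})$ is excisive. By Lemma 2.2 it suffices to prove, for $Y$ integral, that
$$\operatorname*{colim}_{Y'}K(T_{Y'})\to\operatorname*{colim}_{Y'}KH(T_{Y'})$$
is an equivalence, where $Y'$ runs over the modifications of $Y$.

For $n\le0$, Bass's group $K_{n-1}(T)$ is the cokernel of
$$K_n(T[t])\oplus K_n(T[t^{-1}])\to K_n(T[t^{\pm1}])$$
by [TT, Theorem 6.6]. For $n=0$ this map is surjective in the colimit over $Y'$, by Proposition 3.4. By descending induction, all negative K-groups vanish in the colimit, for every smooth $T$.

So the colimit of the nonconnective K-theories of the $T_{Y'}$ is $K(\mathsf P(T))$. This is $\mathbb A^1$-invariant by Proposition 3.5. It is therefore unchanged by geometric realization over $T\times\Delta^\bullet$, which is the operation that defines $KH$. ∎

*Remark.* Apart from the restriction to proper covers, Proposition 3.7 is the theorem of [KST, §6], proved by their method. Localization sequences related to Proposition 3.4, for smooth algebras over a valuation ring, appear in [AMM, §2].

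## 4. The comparison theorem

**4.1.** Fix a scheme $Y$, and let $X$ be a $Y$-scheme. Morphisms in $\mathrm{Sm}_X$ are local complete intersections, so they have finite Tor-dimension. Thus $W\mapsto G(W/Y)$ is a presheaf of $K$-modules on $\mathrm{Sm}_X$. By Theorem 3.6 and 1.4, it defines an object
$$\mathbf G_{X/Y}\in\mathsf{DK}(X).$$
We write $\mathbf G_X$ when the base is clear. If $u\colon X'\to X$ is smooth, then $u^*\mathbf G_X=\mathbf G_{X'}$.

Let $p\colon X'\to X$ be a proper map of $Y$-schemes. For $W\in\mathrm{Sm}_X$, direct image along $X'\times_XW\to W$ is $\mathrm{Perf}(W)$-linear. It is also natural in $W$: since $W$ is flat over $X$, the relevant squares are derived Cartesian. We obtain a map and its adjoint,
$$t_p\colon p_*\mathbf G_{X'}\to\mathbf G_X,\qquad\psi_p\colon\mathbf G_{X'}\to p^!\mathbf G_X.$$
These maps commute with smooth base change on $X$. They are also transitive:
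$$\psi_{pq}=q^!(\psi_p)\circ\psi_q.\tag{4.1.1}$$

**Proposition 4.2.** *For every proper map $p$ of $Y$-schemes, $\psi_p$ is an isomorphism.*

*Proof.* Let $C_p$ be the cone of $\psi_p$.

*Closed immersions.* Let $j\colon U\to X$ be the open complement of $p$. Theorem 3.6(1), applied to each $W\in\mathrm{Sm}_X$, gives a triangle
$$p_*\mathbf G_{X'}\to\mathbf G_X\to j_*\mathbf G_U.$$
Apply $p^!$ and use 1.4(c).

*Smooth proper maps.* Let $p_1,p_2\colon X'\times_XX'\to X'$ be the projections and let $\delta$ be the diagonal. Smooth base change gives $C_{p_2}\cong p_1^*C_p$. We have $p_2\delta=\mathrm{id}$, and $\psi_\delta$ is invertible by the previous case. So (4.1.1) shows that $\delta^!C_{p_2}=0$. Hence $\delta^!p_1^*C_p=0$, and $C_p=0$ by 1.4(d).

*The general case.* It suffices to show that $C_p$ vanishes on each affine open subset $U\subset X'$ that maps into an affine open subset of $X$. We may assume that $X$ is affine.

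Choose an immersion $U\to\mathbb P^n_X$, and let $q\colon X_2\to X$ be its schematic closure. By the two previous cases and (4.1.1), $\psi_q$ is invertible.

Let $X_1$ be the schematic closure of $U$ in $X'\times_XX_2$. The projections $a\colon X_1\to X'$ and $b\colon X_1\to X_2$ are proper and are isomorphisms over $U$. Hence $\psi_a$ and $\psi_b$ are invertible on $U$. Since $pa=qb$, we have
$$a^!(\psi_p)\circ\psi_a=b^!(\psi_q)\circ\psi_b.$$
Restricting to $U$ shows that $\psi_p|_U$ is invertible. ∎

**4.3.** Let $h\colon X'\to X$ be any map of $Y$-schemes. By Nagata's theorem [Co], we can write $h=pj$ with $j$ an open immersion and $p$ proper. Put
$$\psi_h:=j^*\psi_p\colon\mathbf G_{X'}\xrightarrow{\ \sim\ }h^!\mathbf G_X.$$

This does not depend on the factorization. Indeed, two compactifications are dominated by the schematic closure of $X'$ in their fiber product. The comparison maps $c$ are proper and are isomorphisms over $X'$, so $\psi_c$ restricts to the identity on $X'$.

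Formula (4.1.1) also extends to all maps. To see this, one must exchange an open immersion $j$ with a proper map $p'$ in a composite $jp'$. Write $jp'=p''j''$ with $p''$ proper and $j''$ a schematically dense open immersion. The resulting square is Cartesian, so $\psi_{p'}$ is the restriction of $\psi_{p''}$, as required.

Proposition 3.7 gives an isomorphism $\theta\colon\mathbf G_{Y/Y}\cong\mathrm{KGL}_Y$ that takes $[\mathcal O_Y]$ to $1$. Combining these constructions, we have proved the following.

**Theorem 4.4.** *For every $Y$-scheme $f\colon X\to Y$, the map*
$$\Psi_f:=f^!(\theta)\circ\psi_f\colon\ \mathbf G_{X/Y}\longrightarrow f^!\mathrm{KGL}_Y$$
*is an isomorphism in $\mathsf{DK}(X)$, compatible with restriction to open subsets of $X$. On global sections it gives an equivalence $\Psi\colon G(X/Y)\simeq\mathrm{KGL}(X/Y)$.*

We denote by $\gamma$ the composite $K(X/Y)\to G(X/Y)\simeq\mathrm{KGL}(X/Y)$.

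*Remark.* (a) If $f$ is a closed immersion, $\gamma$ is the evident map $K(X/Y)\to K(Y\text{ on }X)\to KH(Y\text{ on }X)$.

(b) If $Y$ is regular, then $K(X/Y)$ is the G-theory of $X$ and $\gamma$ is an equivalence. Indeed, Mayer–Vietoris and localization on both sides reduce this to smooth $X$, where it says that $K(X)\simeq KH(X)$. This recovers the identification of [Ji].

*Example.* In general $\gamma$ is not an equivalence, even for finite flat maps. Let $k$ be a field, $B=k[x]/(x^4)$ and $A=k[x^2]\subset B$. Put $X=\operatorname{Spec}B$ and $Y=\operatorname{Spec}A$.

A high syzygy over $B$ of a relative perfect complex has finite projective dimension over $A$, so it is $A$-free. Among the indecomposable $B$-modules $B/(x^i)$, only $B$ is $A$-free. Hence $\mathrm{Perf}(X/Y)=\mathrm{Perf}(X)$ and $K_0(X/Y)=\mathbb Z\cdot[B]$.

By excision we may compute $G(X/Y)$ after base change to $Y_{\rm red}$. It is then the G-theory of $k[x]/(x^2)$, and $[B]$ goes to a class of length $2$. Thus $\gamma$ is multiplication by $2$ on $\mathbb Z$.

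## 5. An isomorphism of bivariant theories

The groups $G_n(X/Y)$ have a proper pushforward by 2.3. For any morphism of schemes $g\colon Y_1\to Y$, put $X_1=X\times_YY_1$. We define the pullback as the composite
$$g^\star\colon G(X/Y)\to G(X_{Y_1}/Y_1)\simeq G(X_1/Y_1),$$
where the equivalence is that of Theorem 3.6(1). For a Tor-independent square it extends the usual pullback on $K$. The product is constructed in Proposition 5.4.

**Theorem 5.1.** *The isomorphisms $\Psi\colon G_*(X/Y)\cong\mathrm{KGL}_*(X/Y)$ preserve units and commute with pushforward, pullback and product. In particular, $G_*$ is a bivariant theory and $\gamma\colon K_*\to\mathrm{KGL}_*$ is a Grothendieck transformation.*

Units are preserved by the choice of $\theta$. The three operations are treated in Propositions 5.2, 5.3 and 5.5.

**Proposition 5.2** (Pushforward). *If $p\colon X'\to X$ is a proper map of $Y$-schemes, then $\Psi p_\star=p_\star\Psi$.*

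*Proof.* Transitivity gives $\Psi_{fp}=p^!(\Psi_f)\circ\psi_p$. By adjunction, $\Psi$ identifies $t_p$ with the counit $p_*p^!f^!\mathrm{KGL}_Y\to f^!\mathrm{KGL}_Y$. ∎

**Proposition 5.3** (Pullback). *For every morphism $g\colon Y_1\to Y$ we have $\Psi g^\star=g^\star\Psi$.*

*Proof.* Let $g'\colon X_1\to X$ and $f_1\colon X_1\to Y_1$ be the projections. Applied to all $W\in\mathrm{Sm}_X$, the maps $g^\star$ define a morphism
$$b_X\colon\mathbf G_{X/Y}\to g'_*\mathbf G_{X_1/Y_1}.$$
We claim that $\Psi$ identifies its adjoint with the exchange map $g'^*f^!\mathrm{KGL}_Y\to f_1^!\mathrm{KGL}_{Y_1}$.

Both maps commute with restriction to open subsets of $X$. After compactifying, we may therefore assume that $f$ is proper. The map $b_Y$ is a module map that preserves $1$, so it is the canonical map $\mathrm{KGL}_Y\to g_*\mathrm{KGL}_{Y_1}$. By adjunction, the claim becomes the equality
$$g_*(t_{f_1})\circ f_*(b_X)=b_Y\circ t_f$$
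of maps $f_*\mathbf G_{X/Y}\to g_*\mathbf G_{Y_1/Y_1}$.

Evaluate on $T\in\mathrm{Sm}_Y$ and put $W=X\times_YT$. The equality then follows from two facts, both natural in $T$ and $\mathrm{Perf}(T)$-linear. First, direct image along $W\to T$ commutes with derived base change. Second, direct image along $W\times_YY_1\to T_{Y_1}$ factors through $W_{Y_1}$. ∎

**Proposition 5.4.** *Let $Y$ be a $Z$-scheme. For every $Y$-scheme $W$, the product on $K$ extends to a $K(W)$-linear pairing*
$$G(W/Y)\otimes G(Y/Z)\to G(W/Z).$$
*It is natural in $W$, both for inverse images of finite Tor-dimension and for proper direct images.*

*Proof.* Let $Y'\in\mathrm{Pr}_Y$, and let $q\colon W_{Y'}\to W$ and $r\colon W_{Y'}\to Y'$ be the projections. A complex $E\in\mathsf D(W_{Y'})$ defines a $\mathsf D(Y)$-linear integral transform
$$\Phi_E\colon\mathsf D(Y')\to\mathsf D(W),\qquad\Phi_E(F)=q_*(E\otimes r^*F).$$
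For a map $\pi\colon Y''\to Y'$ in $\mathrm{Pr}_Y$, base change and the projection formula give
$$\Phi_{\pi^*E}\simeq\Phi_E\circ\pi_*.$$
More precisely, every object is self-dual in the category of correspondences over $Y$, with direct image dual to inverse image. By 1.1, $E\mapsto\Phi_E$ is therefore a map of presheaves of $\infty$-categories on $\mathrm{Pr}_Y$,
$$\mathsf D(W_{Y'})\longrightarrow\mathrm{Fun}_{\mathsf D(Y)}(\mathsf D(Y'),\mathsf D(W)).$$
It is $\mathsf D(W)$-linear and natural for inverse and direct images in $W$.

For $Z'\in\mathrm{Pr}_Z$, base change of $\Phi_E$ along $Z'\to Z$ gives a functor $\mathsf D(Y'_{Z'})\to\mathsf D(W_{Z'})$, natural in $Z'$. Suppose that $E\in\mathrm{Perf}(W_{Y'}/Y')$. We claim that this functor takes $\mathrm{Perf}(Y'_{Z'}/Z')$ into $\mathrm{Perf}(W_{Z'}/Z')$.

Indeed, let $F$ be relatively perfect and let $M$ be a quasi-coherent sheaf on $Z'$. Locally,
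$$(E\otimes_{\mathcal O_{Y'}}F)\otimes_{\mathcal O_{Z'}}M\simeq E\otimes_{\mathcal O_{Y'}}(F\otimes_{\mathcal O_{Z'}}M).$$
The right side is bounded independently of $M$. Thus the pseudo-coherent complex $E\otimes_{\mathcal O_{Y'}} F$ is relatively perfect over $Z'$. So is its direct image, because $q$ is proper.

Now apply $K$, apply $L$ in the variable $Z'$, and evaluate at $Z$. We get a map of presheaves on $\mathrm{Pr}_Y$,
$$F_W(Y')=K(W_{Y'}/Y')\longrightarrow\operatorname{map}\bigl(G(Y'/Z),\,G(W/Z)\bigr).$$
Theorem 3.6(3), applied over the base $Z$, says that $Y'\mapsto G(Y'/Z)$ takes abstract blow-up squares to cocartesian squares. Hence the target is an *excisive* presheaf of $Y'$, and the map extends uniquely to $LF_W$.

Evaluation at $Y'=Y$ gives the pairing. Each step is linear and natural in $W$. ∎

**Proposition 5.5** (Product). *Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be separated of finite type. For $\alpha\in G_m(X/Y)$ and $\beta\in G_n(Y/Z)$ we have $\Psi(\alpha\cdot\beta)=\Psi(\alpha)\cdot\Psi(\beta)$.*

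*Proof.* By Proposition 5.4, multiplication by $\beta$ is a morphism
$$\mu_X\colon\mathbf G_{X/Y}[n]\to\mathbf G_{X/Z}$$
in $\mathsf{DK}(X)$. It commutes with open restrictions and with the maps $t_p$.

Write $\psi^Y_f$ and $\psi^Z_f$ for the maps of 4.3 over the bases $Y$ and $Z$. We have
$$\psi_f^Z\circ\mu_X=f^!(\mu_Y)\circ\psi^Y_f.$$
This follows by adjunction when $f$ is proper, and by restriction from a compactification in general.

Identify $\mathbf G_{Y/Y}$ with $\mathrm{KGL}_Y$ by $\theta$. Then $\mu_Y$ is the module map that takes $1$ to $\beta$, so $\Psi_g\circ\mu_Y=\Psi(\beta)$. Transitivity gives $\Psi_{gf}=f^!(\Psi_g)\circ\psi_f^Z$. Omitting shifts, we obtain
$$\Psi(\alpha\cdot\beta)=f^!(\Psi_g)\circ\psi_f^Z\circ\mu_X\circ\alpha=f^!(\Psi_g\circ\mu_Y)\circ\Psi_f\circ\alpha=f^!(\Psi(\beta))\circ\Psi(\alpha).$$
The last expression is $\Psi(\alpha)\cdot\Psi(\beta)$. ∎

## 6. Riemann–Roch and other consequences

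We first complete the proof of the Main Theorem.

**Theorem 6.1.** *Let $X$ be a $Y$-scheme, and let $F$ be the presheaf $Y'\mapsto K(X_{Y'}/Y')$ on $\mathrm{Sch}_Y$. The value at $Y'$ of its cdh sheafification is*
$$G(X_{Y'}/Y')\simeq\mathrm{KGL}(X\times_YY'/Y').$$

*Proof.* Form $LF$ on $\mathrm{Sch}_Y$. Its restriction to $\mathrm{Pr}_{Y'}$ is excisive, so Lemma 2.2 gives $(LF)(Y')\simeq G(X_{Y'}/Y')$.

A presheaf is a cdh sheaf exactly when it is excisive and takes Nisnevich squares to Cartesian squares [Vo]. It therefore suffices to prove the latter property for $LF$.

Let $T$ be an étale $Y'$-scheme. For $Y''\in\mathrm{Pr}_{Y'}$, put $T''=T\times_{Y'}Y''$. Since $T''$ is étale over $Y''$, we have
$$K(X_{T''}/Y'')=K(X_{T''}/T'')=F(T'').$$
This maps to $(LF)(T'')$, which is excisive in $Y''$. We obtain a map, natural in $T$,
$$G(X_T/Y')\longrightarrow(LF)(T)=G(X_T/T).$$
It is pullback along $T\to Y'$, followed by restriction to the open diagonal $X_T\subset (X_T)_T$, the last base change being taken over $Y'$.

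By Theorem 4.4, Proposition 5.3 and 1.4(a),(b), this map is an equivalence. Its source satisfies Nisnevich descent in $T$ by Theorem 3.6(2). ∎

**Corollary 6.2.** *Let $X$ be a $Y$-scheme.*

1. *If $Y$ is integral and $Y'$ runs over its modifications, then for every $n\in\mathbb Z$*
$$\operatorname*{colim}_{Y'}K_n(X_{Y'}/Y')\cong\operatorname*{colim}_{Y'}\mathrm{KGL}_n(X\times_YY'/Y').$$
*In particular, every class in $\mathrm{KGL}_0(X/Y)$ becomes $\gamma[M]-\gamma[N]$ after a modification $Y'\to Y$, where $M$ and $N$ are coherent sheaves on $X\times_YY'$ of Tor-dimension at most $1$ over $Y'$.*
2. *For any $Y$, we have $\mathrm{KGL}_n(X/Y)=0$ when $n<-\dim Y$.*

*Proof.* The isomorphism in 1 follows from Lemma 2.2, Theorem 4.4 and Proposition 5.3. The description of classes follows from Proposition 3.3.

For 2, use induction on $\dim Y$. Excision reduces us to integral $Y$, as in the proof of Lemma 2.2. By 1, a class of negative degree dies on some modification $Y'$. Complete $Y'\to Y$ to an abstract blow-up square with $\dim C,\dim D<\dim Y$. By induction the class also dies on $C$. It therefore comes from $\mathrm{KGL}_{n+1}(X\times_YD/D)$, which vanishes by induction. ∎

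For $X=Y$, assertion 2 is the vanishing theorem of [KS].

**Corollary 6.3.** *Let $f\colon X\to S$ and $f'\colon X'\to S$ be proper. Then*
$$\operatorname{Hom}_{\mathsf{DK}(S)}\bigl(f_*\mathrm{KGL}_X[n],\,f'_*\mathrm{KGL}_{X'}\bigr)\cong G_n(X\times_SX'/X').$$

*Proof.* By adjunction and proper base change, the left side is $\mathrm{KGL}_n(X\times_SX'/X')$. Apply Theorem 4.4. ∎

For smooth projective varieties over a field, this is the familiar description of morphisms of K-motives by the K-theory of the product. For singular schemes the same description holds, cdh-locally on $X'$, with kernels that are perfect relative to $X'$.

We turn to Riemann–Roch. Let $\mathrm H_{\mathbb Q}$ be Beilinson's rational motivic cohomology spectrum, and put
$$H_a(X/Y,\mathbb Q(i)):=\operatorname{Hom}\bigl(\mathbf 1_X(i)[a],\,f^!\mathrm H_{\mathbb Q}\bigr).$$
These are the bivariant motivic groups. They give motivic cohomology when $X=Y$, and Borel–Moore motivic homology when $Y$ is the spectrum of a field.

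**Theorem 6.4** (Bivariant Riemann–Roch). *On separated morphisms of finite type between finite dimensional Noetherian schemes there is a Grothendieck transformation*
$$\tau\colon K_n(X/Y)\longrightarrow\bigoplus_{i\in\mathbb Z}H_{2i+n}(X/Y,\mathbb Q(i))\qquad(n\ge0),$$
*which is the Chern character when $X=Y$. It factors through isomorphisms of bivariant theories*
$$G_n(X/Y)\otimes\mathbb Q\ \cong\ \bigoplus_{i\in\mathbb Z}H_{2i+n}(X/Y,\mathbb Q(i))\qquad(n\in\mathbb Z).$$

*Proof.* The Chern character is an isomorphism of ring spectra
$$\mathrm{ch}\colon\mathrm{KGL}\otimes\mathbb Q\cong\bigoplus_i\mathrm H_{\mathbb Q}(i)[2i],$$
compatible with inverse images; see [Ri] and [CD, §14.2]. A morphism of such ring spectra induces a Grothendieck transformation of the associated bivariant theories [De].

The object $f_!\mathbf 1_X$ is compact, so maps out of it commute with rationalization and with direct sums. Thus $\mathrm{ch}$ identifies $\mathrm{KGL}_n(X/Y)\otimes\mathbb Q$ with the displayed sum. Put $\tau=\mathrm{ch}\circ\gamma$ and apply Theorem 5.1. ∎

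*Remark.* As in [FM], Riemann–Roch formulas follow formally. If $f$ has finite Tor-dimension, then $\mathcal O_X$ is relatively perfect and we may put $\mathrm{td}(f):=\tau[\mathcal O_X]$. These classes are multiplicative under composition and stable under Tor-independent base change. If $f$ is also proper, then for all $\alpha\in K_n(X)$
$$\mathrm{ch}(f_*\alpha)=f_\star\bigl(\mathrm{ch}(\alpha)\cdot\mathrm{td}(f)\bigr).$$
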